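\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\inj}{inj}

\title{Four simple closed geodesics on the Klein bottle:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Freitas and Miranda proved that a Riemannian Klein bottle always carries four simple closed geodesics, and that it may carry no more. We give a short, self-contained proof. Three of the geodesics are minimizers. If there were no fourth, then by straightening arcs in small discs we could choose a preferred direction, continuously, on every simple loop in the horizontal class. This is impossible, because a horizontal circle is isotopic to its own reverse. The argument needs no homology of loop spaces, no curvature flow and no deformation theorem for families of curves.
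\end{abstract}

\section{Introduction}

The min--max construction of closed geodesics goes back to Birkhoff \cite{Birkhoff}. To obtain \emph{simple} closed geodesics in this way, as Lusternik and Schnirelmann \cite{LS} did on the sphere, one usually shortens a whole family of curves, continuously in the parameter and without creating double points. This is the hard part of the subject. Ballmann \cite{Ballmann} constructed such a deformation, and Grayson's theorem on the curve shortening flow \cite{Grayson} provides another. A third is the disc flow of Hass and Scott \cite{HS}, which replaces all arcs of a curve inside a convex disc by chords. That operation is easy for one curve, but it is discontinuous. Applying it to a family requires further homotopies and an interpolation across the discontinuities; see \cite[Lemma~1.6 and Section~3]{HS} and \cite[Section~3]{CdM}.

\begin{definition}[The Klein bottle]
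Write $A(x,y)=(x+2\pi,y)$ and $B(x,y)=(-x,y+2\pi)$. These maps generate the group $\Gamma$ of all transformations
\begin{equation}\label{eq:group}
 A^jB^n(x,y)=\bigl((-1)^nx+2\pi j,\ y+2\pi n\bigr),\qquad j,n\in\Z.
\end{equation}
We put $K=\R^2/\Gamma$, with projection $\pi_K$. The free homotopy classes determined by $A$, $B$ and $AB$ are called $a$, $b$ and $ab$.
\end{definition}

Simple closed geodesics are counted by their images. Ballmann \cite[Theorem~2.3]{Ballmann} stated that $K$ always carries five of them. Freitas and Miranda found an error in the last step of his count and determined the correct number.

\begin{theorem}[Freitas--Miranda \cite{FM}]\label{thm:main}
For any smooth Riemannian metric, $K$ contains at least four simple closed geodesics: two in the class $a$, one in $b$ and one in $ab$. If $0<\varepsilon<1/4$, the metric induced on $K$ by
\begin{equation}\label{eq:metric}
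 g^\varepsilon=r\,(dx^2+dy^2),\qquad r=1+\varepsilon(\cos x+\cos y),
\end{equation}
has exactly four, namely the projections of the lines $y=0$, $y=\pi$, $x=0$ and $x=\pi$.
\end{theorem}

The lower bound in \cite{FM} rests on Ballmann's deformation theorem, his projected homology, cap products and the Lusternik--Schnirelmann argument for equal critical values. Another route to the fourth geodesic is the mountain pass lemma for annuli of Contreras, Knieper, Mazzucchelli and Schulz \cite[Section~2.2]{CKMS}, which rests on Grayson's theorem. Our aim is a proof that uses none of these results and never deforms a family of curves. The second geodesic in the class $a$ comes from the following observation.

\begin{example}\label{ex:reverse}
Write $\bar c(t)=c(-t)$ for the reverse of a loop $c\colon\R/\Z\to K$. The simple loops $h_s(t)=\pi_K(2\pi t,s)$, $0\le s\le2\pi$, lie in the class $a$, and $h_{2\pi}=\bar h_0$. Hence no continuous function $\nu$ with values in $\{\pm1\}$ and with $\nu(\bar c)=-\nu(c)$ can be defined on a set of loops containing all the $h_s$.
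\end{example}

If $a$ contained only one simple closed geodesic, every simple loop of nearly minimal energy would follow it in one of two directions. This defines such a function at low energy. We extend it to higher energy by giving a loop the sign of any sufficiently shorter loop obtained by straightening in a small disc. The choice of disc does not matter: straightenings in disjoint discs commute, while two overlapping discs lie in a larger one.

Section~\ref{sec:straight} treats the straightening of a single loop, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:example} handles $g^\varepsilon$ by one argument for all homotopy classes, without classifying the simple curves on $K$. The background we use is the convexity of small discs, the Jordan curve theorem, the Arzel\`a--Ascoli theorem, lower semicontinuity of energy and Sturm's comparison theorem.

\medskip
\noindent\textbf{Attribution.}
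The straightening operation is that of Hass and Scott \cite{HS}. Section~\ref{sec:straight} adapts their treatment of a single curve, with full proofs. The consistency argument of Section~\ref{sec:lower} follows the pattern of Newman's diamond lemma \cite{Newman}, and commuting replacements in disjoint balls are familiar from Almgren--Pitts theory \cite{Pitts}. The family $h_s$ is the one used in \cite{FM}, following \cite{Ballmann}. The metric $g^\varepsilon$, its separated equations and the idea of comparing the periods of the two coordinates are taken from \cite{FM}.

\section{Straightening a simple loop}\label{sec:straight}

Let $M$ be a closed Riemannian surface. Fix a free homotopy class that contains a smooth simple loop and is \emph{primitive}, that is, nontrivial and not a proper power. A \emph{loop} is an absolutely continuous map $c\colon\R/\Z\to M$ of finite energy $E(c)=\int_0^1|\dot c|^2\,dt$. Let $\cS$ be the set of injective loops in the given class, and put
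\[
 \cS^\lambda=\{c\in\cS: E(c)\le\lambda\}.
\]
Distance and convergence of loops always refer to the uniform metric, and geodesics have constant speed. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
 E(c|_{[s,t]})\ \ge\ \frac{d(c(s),c(t))^2}{t-s},
\end{equation}
with equality exactly when $c|_{[s,t]}$ is a minimizing geodesic. A sequence of loops of bounded energy has a subsequence converging to a loop, and the energy on each interval is lower semicontinuous.

\subsection{Cells and chords}

By Whitehead's theorem on convex neighborhoods \cite[Chapter~3, Section~4]{doCarmo} and compactness, we can fix $\delta>0$ with $6\delta<\inj(M)$ such that every open metric ball $D(p,\rho)$ with $\rho\le3\delta$ is strongly convex. This means that the minimizing geodesic, or \emph{chord}, between two distinct points of its closure lies in the open ball, except possibly for its endpoints. We call these balls \emph{discs}.

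A \emph{cell} is the intersection of two discs, which may coincide. Cells are also strongly convex. A cell is \emph{small} if it lies in a disc of radius $\delta$. Being noncontractible, no loop of $\cS$ lies in the closure of a cell.

\begin{definition}
Let $c\in\cS$ and let $U$ be a cell. The \emph{straightening} $c^U$ is obtained by replacing $c$, on every component $(s,t)$ of $c^{-1}(U)$, by the chord from $c(s)$ to $c(t)$, parametrized on $[s,t]$.
\end{definition}

\begin{lemma}\label{lem:basic}
We have $c^U\in\cS$ and $E(c^U)\le E(c)$. Straightenings in disjoint cells commute, and $(c^U)^V=c^V$ for cells $U\subset V$.
\end{lemma}

\begin{proof}
Replace the arcs one at a time. By \eqref{eq:CS} the energy never increases, so the limit $c^U$ is a loop with $E(c^U)\le E(c)$. It is within $6\delta$ of $c$, hence homotopic to $c$. It agrees with $c$ off $c^{-1}(U)$ and maps $c^{-1}(U)$ into $U$. This gives the second sentence of the lemma. It also shows that $c^U$ is injective unless two of the chords meet at a point $z\in U$.

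Suppose they do. In normal coordinates at $z$ both chords are straight, and by strong convexity each ray from $z$ meets $\partial U$ exactly once. In particular, $\partial U$ is a Jordan curve. If the chords lie on different lines, their endpoints alternate on $\partial U$, so the two original arcs meet in $U$. If they lie on the same line, they have the same endpoints, so the two original arcs make up all of $c$, and $c$ lies in $\overline U$. Both are impossible.
\end{proof}

The map $c\mapsto c^U$ is not continuous. However, we will only need continuity at one loop at a time, and we may choose the disc to suit that loop.

\begin{lemma}\label{lem:generic}
Let $c_k\to c$ in $\cS$ and let $p\in M$. For all but countably many $\rho\in(0,3\delta]$, the disc $D=D(p,\rho)$ satisfies $c_k^D\to c^D$.
\end{lemma}

\begin{proof}
Regard loops as periodic maps on $\R$, and let $f(t)=d(p,c(t))$. Each local maximum value of $f$ is its maximum over an interval with rational endpoints, so there are only countably many such values. Let $\rho$ be none of them.

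Given $t_k\to t$, it suffices to show that $c_k^D(t_k)\to c^D(t)$ along a subsequence. Let $[u_k,v_k]$ be the smallest closed interval, possibly a point, that contains $t_k$ and whose endpoints $c_k$ maps outside $D$. We may assume that $u_k\to u$ and $v_k\to v$. Then $f(u),f(v)\ge\rho$, and $f\le\rho$ on $(u,v)$. By the choice of $\rho$, in fact $f<\rho$ on $(u,v)$. So either $u=v=t$ and $c(t)\notin D$, or $(u,v)$ is a component of $c^{-1}(D)$. In both cases the claim follows, since chords depend continuously on their endpoints.
\end{proof}

\subsection{Loops that can hardly be shortened}

\begin{lemma}\label{lem:limit}
Let $c_k\in\cS$ have bounded energy and converge to a loop $c$. Suppose that all $c_k$ with $k$ large map $I=[s,t]$ into a cell $U$, and that $E(c_k)-E(c_k^U)\to0$. Then $c|_I$ is a geodesic and $E(c_k|_I)\to E(c|_I)$.
\end{lemma}

\begin{proof}
By \eqref{eq:CS}, replacing only $c_k|_I$ by its chord saves no more energy than straightening in $U$. Hence $E(c_k|_I)\to d(c(s),c(t))^2/(t-s)$. By lower semicontinuity, equality holds in \eqref{eq:CS} for $c|_I$.
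\end{proof}

For $c\in\cS$, set
\[
 \mu(c)=\inf_{p\in M}E\bigl(c^{D(p,\delta/2)}\bigr),
 \qquad\text{so that}\qquad \inf_{\cS}E\le\mu(c)\le E(c).
\]

\begin{corollary}\label{cor:geodesic}
Let $c_k\in\cS$, and suppose that $E(c_k)$ and $\mu(c_k)$ have the same finite limit $\lambda$. Then a subsequence converges to a simple closed geodesic in $\cS$ of energy $\lambda$. In particular, this holds for every energy-minimizing sequence in $\cS$.
\end{corollary}

\begin{proof}
Pass to a subsequence converging to a loop $c$. Lemma~\ref{lem:limit} applies to every sufficiently short interval, with $U$ a disc of radius $\delta/2$. So $c$ is a closed geodesic, and summing over a partition gives $E(c)=\lambda$. It lies in our primitive class, so it is neither constant nor a multiple cover. By uniqueness for the geodesic equation, a double point of $c$ would be a transverse crossing. Such a crossing persists in all uniformly close loops, whereas the $c_k$ are injective.
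\end{proof}

\section{The lower bound on the Klein bottle}\label{sec:lower}

Give $K$ any smooth metric. The classes $a$, $b$ and $ab$ contain simple loops, namely the projections of $y=0$, $x=0$ and $x=\pi$. They are primitive: the exponent $n$ in \eqref{eq:group} is a homomorphism $\Gamma\to\Z$ that equals $1$ on $B$ and $AB$, and its kernel is the infinite cyclic group generated by $A$. The homomorphism $(j,n)\bmod 2$ shows that the three classes are distinct, even up to reversal. Corollary~\ref{cor:geodesic} therefore gives three distinct simple closed geodesics, one in each class.

It remains to find a second one in $a$. From now on, $\cS$ refers to this class. It is invariant under reversal by Example~\ref{ex:reverse}.

\subsection{Signs on sublevel sets}

\begin{definition}
A \emph{sign at level $\lambda$} is a continuous function $\nu\colon\cS^\lambda\to\{\pm1\}$ such that, for all $c\in\cS^\lambda$ and all small cells $U$,
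\[
 \nu(\bar c)=-\nu(c),\qquad \nu(c^U)=\nu(c).
\]
\end{definition}

A sign restricts to a sign at every lower level. We first show that it is automatically invariant under straightening in the larger discs as well.

\begin{lemma}\label{lem:large}
If $\nu$ is a sign at level $\lambda$, then $\nu(c^D)=\nu(c)$ for every $c\in\cS^\lambda$ and every disc $D$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of loops obtained from $c$ by finitely many straightenings in small cells contained in $D$. All of them have sign $\nu(c)$, agree with $c$ off $J=c^{-1}(D)$, and map $J$ into $D$. Take an energy-minimizing sequence $e_k$ in $\mathcal F$ that converges to a loop $e$.

For large $k$, the loops $e_k$ map any given sufficiently short compact interval of $J$ into one small cell $U=D\cap D(p,\delta)$. Since $e_k^U\in\mathcal F$, Lemma~\ref{lem:limit} applies. So on each component of $J$, the loop $e$ is a geodesic in $\overline D$ with the same endpoints as $c$. This geodesic is minimizing, because $\overline D$ has diameter less than $\inj(K)$. Thus $e=c^D$, and $\nu(c^D)=\lim\nu(e_k)=\nu(c)$.
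\end{proof}

In the next lemma, the loop $c$ may have energy greater than $\lambda$.

\begin{lemma}\label{lem:three}
Let $\nu$ be a sign at level $\lambda$. Suppose that $c_1,c_2\in\cS^\lambda$ are obtained from the same loop $c\in\cS$ by straightenings in small cells, using at most three cells altogether. Then $\nu(c_1)=\nu(c_2)$.
\end{lemma}

\begin{proof}
Two intersecting balls of radii $\rho_1$ and $\rho_2$ lie in a ball of radius $\rho_1+\rho_2$, centered on a shortest path between their centers. Start with three discs of radius $\delta$ containing the cells, and merge in this way as long as two of them intersect. We end with pairwise disjoint discs of radius at most $3\delta$, and each of the cells lies in one of them. By Lemma~\ref{lem:basic}, straightening in all these discs turns $c_1$ and $c_2$ into the same loop. By Lemma~\ref{lem:large}, it changes neither sign.
\end{proof}

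\begin{proposition}\label{prop:extend}
Suppose that $\mu(c)<\lambda$ for every $c\in\cS^{\lambda'}$. If there is a sign $\nu$ at level $\lambda$, then there is a sign at level $\lambda'$.
\end{proposition}

\begin{proof}
For $c\in\cS^{\lambda'}$, choose a small cell $U$ with $E(c^U)\le\lambda$ and put $\nu'(c)=\nu(c^U)$. By Lemma~\ref{lem:three}, this does not depend on $U$. The same lemma, applied to $c^U$ and a loop $(c^V)^W\in\cS^\lambda$, gives $\nu'(c^V)=\nu'(c)$ for every small cell $V$. Since straightening commutes with reversal, $\nu'(\bar c)=-\nu'(c)$.

To prove continuity, let $c_k\to c$ in $\cS^{\lambda'}$. It suffices to show that $\nu'(c_k)\to\nu'(c)$ along a subsequence. Choose discs $D_k=D(p_k,\delta/2)$ with $E(c_k^{D_k})\le\lambda$, and assume that $p_k\to p$. Lemma~\ref{lem:generic} provides $D=D(p,\rho)$ with $\delta/2<\rho<\delta$ and $c_k^D\to c^D$. For large $k$ we have $D_k\subset D$, so $E(c_k^D)\le\lambda$ by Lemma~\ref{lem:basic}. Lower semicontinuity gives $E(c^D)\le\lambda$. Therefore
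\[
 \nu'(c_k)=\nu(c_k^D)\longrightarrow\nu(c^D)=\nu'(c).\qedhere
\]
\end{proof}

\subsection{A second geodesic in the horizontal class}

\begin{proposition}\label{prop:lower}
The class $a$ contains at least two simple closed geodesics.
\end{proposition}

\begin{proof}
Let $\gamma\in\cS$ be a geodesic of energy $m=\inf_{\cS}E$, and suppose that every geodesic in $\cS$ has the same image. These geodesics then form the two sets
\[
 \mathcal G_\pm=\{t\mapsto\gamma(\theta\pm t):\theta\in\R/\Z\}.
\]
For any $\theta,\theta'$ there is a $t$ at which $\gamma(\theta+t)$ and $\gamma(\theta'-t)$ are the ends of an arc of $\gamma$ of length $6\delta$, and this arc is minimizing. Hence $\mathcal G_+$ and $\mathcal G_-$ are at distance at least $6\delta$.

By Corollary~\ref{cor:geodesic}, there is $\lambda>m$ such that every $c\in\cS^\lambda$ is within $\delta$ of $\mathcal G_+$ or of $\mathcal G_-$. Put $\nu(c)=+1$ or $-1$ accordingly. Loops with different values of $\nu$ are at least $4\delta$ apart, while straightening in a small cell moves a loop by at most $2\delta$. Reversal exchanges $\mathcal G_+$ and $\mathcal G_-$. So $\nu$ is a sign at level $\lambda$.

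Let $\omega$ be the supremum of the levels at which a sign exists. We have just seen that $\omega>m$, and Example~\ref{ex:reverse} gives $\omega\le\max_sE(h_s)<\infty$. For each $k$ there is a sign at level $\omega-1/k$ and none at level $\omega+1/k$. By Proposition~\ref{prop:extend}, some $c_k\in\cS$ satisfies
\[
 \omega-\frac1k\le\mu(c_k)\le E(c_k)\le\omega+\frac1k.
\]
Corollary~\ref{cor:geodesic} now yields a geodesic in $\cS$ of energy $\omega$. This is a contradiction, since all loops in $\mathcal G_\pm$ have energy $m$.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:main}.

\section{The simple closed geodesics of $g^\varepsilon$}\label{sec:example}

Let $0<\varepsilon<1/4$. The function $r$ in \eqref{eq:metric} is positive and $\Gamma$-invariant, so $g^\varepsilon$ defines a metric on $K$.

\subsection{Two pendulum equations and the coordinate lines}

A geodesic $q=(x,y)$ in the plane, with arclength $s$, satisfies $r|\dot q|^2=1$ and the Euler--Lagrange equation $\frac{d}{ds}(r\dot q)=\frac12|\dot q|^2\nabla r$. Here the norm and the gradient are Euclidean. With primes denoting derivatives in the time $\tau$ given by $d\tau=ds/r$, these equations become
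\begin{equation}\label{eq:pendula}
 x''=-\frac\varepsilon2\sin x,\qquad y''=-\frac\varepsilon2\sin y,\qquad (x')^2+(y')^2=r.
\end{equation}
So if one coordinate is constant along a geodesic, its value lies in $\pi\Z$. Conversely, each line $x=k\pi$ or $y=k\pi$ with $k\in\Z$ is the fixed set of an isometric reflection, and is therefore a geodesic. By \eqref{eq:group}, these lines project to exactly four embedded circles, the ones listed in Theorem~\ref{thm:main}.

\subsection{There are no others}

The next statement finishes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:exact}
If $q\colon\R\to\R^2$ is a lift of a simple closed geodesic of $(K,g^\varepsilon)$, then one coordinate of $q$ is constant.
\end{proposition}

\begin{proof}
Since the geodesic is simple, the image of $q$ is equal to or disjoint from each of its translates under $\Gamma$.

\medskip\noindent\textit{Step 1: One coordinate is periodic.}
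The square of any element of $\Gamma$ is a translation, so $q(\tau+T)=q(\tau)+(u,v)$ for some $T>0$ and some vector $(u,v)$, possibly zero. If $uv\ne0$, then $q$ and $B\circ q$ follow the two transverse lines $\R(u,v)$ and $\R(-u,v)$ from end to end at bounded distance. Their images then meet without being equal, which is impossible. So one coordinate is periodic. Call it $z$, and call the other $w$.

\medskip\noindent\textit{Step 2: The curve is a $4\pi$-periodic graph.}
By \eqref{eq:pendula}, the quantity $(z')^2-\varepsilon\cos z$ is constant. Evaluating at a maximum of $z$ shows that it is at most $\varepsilon$. Hence
\begin{equation}\label{eq:speed}
 (w')^2=1+\varepsilon\cos w-\bigl((z')^2-\varepsilon\cos z\bigr)\ge1-2\varepsilon>0.
\end{equation}
The image of $q$ is thus the graph $z=f(w)$ of a smooth function $f\colon\R\to\R$ that attains its maximum and its minimum. The difference $f(w+4\pi)-f(w)$ is nonpositive at a maximum and nonnegative at a minimum, so it vanishes somewhere. Translation of $w$ by $4\pi$ belongs to $\Gamma$, being $A^2$ or $B^2$. The graph meets this translate of itself, and so equals it.

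\medskip\noindent\textit{Step 3: The graph is a coordinate line.}
Suppose that $f$ is not constant. Being $4\pi$-periodic, it has a maximum point and a minimum point at most $2\pi$ apart. Since $(w')^2>1/2$ by \eqref{eq:speed}, the function $\xi=z'$ has two distinct zeros less than $\pi\sqrt8$ apart. But $\xi$ is a nonzero solution of
\[
 \xi''+\Bigl(\frac\varepsilon2\cos z\Bigr)\xi=0,\qquad\text{where }\ \frac\varepsilon2\cos z<\frac18.
\]
By Sturm's comparison with $\eta''+\eta/8=0$, its zeros are at least $\pi\sqrt8$ apart. This contradiction shows that $z$ is constant.
\end{proof}

\begin{remark}
The count of four holds whenever $0<\varepsilon<1/2$, that is, for every positive $\varepsilon$ for which $g^\varepsilon$ is a metric. Only Step~3 has to change. Up to a multiple of $2\pi$, a nonconstant periodic $z$ oscillates between values $\pm z_*$ with $0<z_*<\pi$. Put $\kappa=\sin(z_*/2)$. The substitutions $\sin(z/2)=\kappa\sin\phi$ and $w=2\phi$ show that the time between consecutive zeros of $z'$, and the time in which $w$ changes by $2\pi$, are respectively
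\[
 \sqrt{\frac2\varepsilon}\int_{-\pi/2}^{\pi/2}\frac{d\phi}{\sqrt{1-\kappa^2\sin^2\phi}}
 \qquad\text{and}\qquad
 \sqrt{\frac2\varepsilon}\int_{-\pi/2}^{\pi/2}\frac{d\phi}{\sqrt{\frac1{2\varepsilon}-\kappa^2+\cos^2\phi}}.
\]
The second radicand exceeds the first by $\frac1{2\varepsilon}-1+(1-\kappa^2)\cos^2\phi>0$. So distinct critical points of $f$ are more than $2\pi$ apart, which again contradicts Step~2.
\end{remark}

\end{document}
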